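\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{EF-equivalent non-isomorphic models without groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that in each regular uncountable cardinality $\lambda$ there
are two non-isomorphic models which no Ehrenfeucht--Fra\"\i ss\'e game of
length $<\lambda$ tells apart. We give a short proof, by Hilbert's hotel and
the pigeonhole principle. It uses a finite vocabulary and covers singular
$\lambda$ as well.
\end{abstract}

\maketitle
\setcounter{section}{-1}

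\section{Introduction}

Tuuri \cite{Tur90} asked for two models, if possible of cardinality
$\aleph_1$, which are distinguished by the Ehrenfeucht--Fra\"\i ss\'e (EF)
game of length $\omega_1$ although the game of length $\omega^3$ fails to
distinguish them. A strong positive answer is the case $\lambda=\aleph_1$ of
the following statement.
\begin{enumerate}
\item[$(*)_\lambda$] Some two non-isomorphic models of cardinality $\lambda$
are equivalent in the EF game of length $\zeta$, for all $\zeta<\lambda$.
\end{enumerate}

For regular uncountable $\lambda$, this was obtained by Hyttinen and Tuuri
\cite{HyTu91} when $\lambda=\lambda^{<\lambda}$, by Shelah \cite{Sh836} when
$\lambda=\lambda^{\aleph_0}$, and by Havlin and Shelah \cite{HvSh866} when
$\lambda>\beth_\omega$. These papers deal with more demanding games too, and
the last two have versions for some singular cardinals. Finally Shelah
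\cite{Sh907} proved $(*)_\lambda$ in ZFC for all regular uncountable
$\lambda$. We give a simpler proof of that theorem, in the following form.

\begin{theorem}\label{main}
For every uncountable cardinal $\lambda$ there are non-isomorphic models
$M,N$ of cardinality $\lambda$, in a finite relational vocabulary, such that
$M\equiv^\zeta_\kappa N$ (see Definition \ref{game}) for every ordinal
$\zeta<\lambda$ and every cardinal $\kappa<\lambda$.
\end{theorem}

The frame of \S1 is taken from \cite{Sh907}: well ordered levels joined by
almost constant sequences, a strategy which draws an injective sequence from
disjoint reserves, and a pigeonhole argument against isomorphism. What we
remove is the algebra. In \cite{Sh907} a level is a vector space over
$\mathbb Z/2\mathbb Z$ with its translations, and the sequences consist of
cosets of hyperplanes. The automorphisms of this structure are determined;
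then the levels are linked by homomorphisms, and a constant is named, so that
an isomorphism has to move every level. Here a level is a bare set, and one of
the models just has an extra point on each level, which an isomorphism has to
send somewhere.

For inaccessible $\lambda$, \cite{Sh907} needs another system of
homomorphisms and another strategy. In \S2 we instead deduce the theorem for
all limit cardinals from the successor case, by taking disjoint unions. The
device is folklore in first order logic, where one adds an infinite class to
an equivalence relation with arbitrarily large finite classes. None of the
results quoted above is used in the proofs.

\begin{definition}\label{game}
Let $M,N$ be models of one relational vocabulary, $\zeta$ an ordinal and
$\kappa$ a cardinal. Two players, AIS and ISO, play rounds indexed by
$\varepsilon<\zeta$. In each round AIS selects at most $\kappa$ elements of
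the two models. ISO answers with a partial isomorphism from $M$ to $N$ which
extends all his earlier answers, has the selected elements of $M$ in its
domain, and has those of $N$ in its range. ISO wins if he answers in every
round. We write $M\equiv^\zeta_\kappa N$ when ISO has a winning strategy.
\end{definition}

The game in $(*)_\lambda$ is the one with $\kappa=1$. For $\lambda=\mu^+$,
taking $\kappa=\mu$ allows all moves of size $<\lambda$. For limit $\lambda$
the size of the moves is bounded in advance, as it is in \cite{Sh907}. The
bound $\zeta<\lambda$ is optimal: in $\lambda$ rounds AIS can list both
models, and the union of the answers would be an isomorphism.

\section{Models of successor cardinality}

\begin{choice}
1) Fix an infinite cardinal $\mu$, and put $\lambda=\mu^+$.

\noindent
2) Let $K=\mu\times\omega$ and $K^*=K\cup\{*\}$, where $*\notin K$.

\noindent
3) For $i<\mu$ let $\pi_i:K^*\to K$ make room for $*$ in row $i$, as in
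Hilbert's hotel:
\[
\pi_i(*)=(i,0),\qquad \pi_i(i,n)=(i,n+1),\qquad
\pi_i(j,n)=(j,n)\ \text{ for } j\ne i.
\]
Thus each $\pi_i$ is a bijection, and each $x\in K$ is moved by only one
$\pi_i$.
\end{choice}

\begin{construction}\label{models}
For $X\in\{K,K^*\}$, the model $M(X)$ has two disjoint kinds of elements:
\begin{enumerate}
\item[(a)] \emph{points}: the pairs $(\alpha,x)\in\lambda\times X$; we call
$\alpha$ the \emph{level} of the point;
\item[(b)] \emph{threads}: the sequences $\eta:\beta\to X$, of any length
$\beta<\lambda$, for which there is $x\in K$ such that $\eta(\alpha)=x$ for
all but finitely many $\alpha<\beta$.
\end{enumerate}
It has two binary relations, the first between points and the second between
points and threads:
\[
(\alpha,x)\prec(\beta,y)\iff\alpha<\beta,\qquad\qquad
(\alpha,x)\mathrel R\eta\iff
\alpha\in\operatorname{dom}\eta\text{ and }\eta(\alpha)=x.
\]
Put $M=M(K^*)$ and $N=M(K)$.
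\end{construction}

Clause (b) requires $x\in K$ in both models, so no thread takes the value $*$
infinitely often. A thread is determined by its length, a member of $K$ and
finitely many points. Hence $M$ and $N$ have cardinality $\lambda$.

\begin{definition}
1) For $\gamma<\lambda$, the submodels $M_{<\gamma}\subseteq M$ and
$N_{<\gamma}\subseteq N$ consist of the points of level $<\gamma$ and the
threads of length $<\gamma$.

\noindent
2) For an injection $\nu:\gamma\to\mu$, let $f_\nu$ be the map on
$M_{<\gamma}$ which applies $\pi_{\nu(\alpha)}$ on level $\alpha$:
\[
f_\nu(\alpha,x)=(\alpha,\pi_{\nu(\alpha)}(x)),\qquad
f_\nu(\eta)=\langle\pi_{\nu(\alpha)}(\eta(\alpha)):
\alpha\in\operatorname{dom}\eta\rangle .
\]
Note that $\nu\subseteq\nu'$ implies $f_\nu\subseteq f_{\nu'}$.
\end{definition}

\begin{claim}\label{partial}
If $\gamma<\lambda$ and $\nu:\gamma\to\mu$ is injective, then $f_\nu$ is an
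isomorphism from $M_{<\gamma}$ onto $N_{<\gamma}$.
\end{claim}

\begin{proof}
Since each $\pi_i$ is a bijection, the two formulas define bijections
$\gamma\times K^*\to\gamma\times K$ and ${}^\beta(K^*)\to{}^\beta K$ for
$\beta<\gamma$, which preserve the conditions defining $\prec$ and $R$ in both
directions. It remains to see that threads correspond to threads.

Let $\eta\in{}^\beta(K^*)$ and $x\in K$. As $\nu$ is injective,
$\pi_{\nu(\alpha)}(x)=x$ for all $\alpha<\beta$ with at most one exception.
Apart from that exception,
\[
\eta(\alpha)=x\iff\pi_{\nu(\alpha)}(\eta(\alpha))=x .
\]
So $x$ witnesses \ref{models}(b) for $\eta$ exactly when it does so for the
image of $\eta$.
\end{proof}

\begin{claim}
$M\equiv^\zeta_\mu N$ for every $\zeta<\lambda$.
\end{claim}

\begin{proof}
As $|\zeta|\le\mu$, we can fix pairwise disjoint sets
$U_\varepsilon\subseteq\mu$ $(\varepsilon<\zeta)$, each of cardinality $\mu$.
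In round $\varepsilon$, ISO will play $f_{\nu_\varepsilon}$, where
$\nu_\varepsilon$ is an injection from an ordinal $<\lambda$ into
$\bigcup_{\xi\le\varepsilon}U_\xi$ which extends every earlier $\nu_\xi$.

Suppose AIS has made his selection in round $\varepsilon$. By the regularity
of $\lambda$, the union $\bigcup_{\xi<\varepsilon}\nu_\xi$ is an injection
from an ordinal $\delta<\lambda$ into $\bigcup_{\xi<\varepsilon}U_\xi$, and
there is $\gamma\in[\delta,\lambda)$ such that the selected elements lie in
$M_{<\gamma}$ and $N_{<\gamma}$. Extend this union to $\nu_\varepsilon$ by
mapping $[\delta,\gamma)$, a set of size $\le\mu$, injectively into
$U_\varepsilon$. By \ref{partial}, $f_{\nu_\varepsilon}$ is a legal answer.
\end{proof}

\begin{claim}
$M\not\cong N$.
\end{claim}

\begin{proof}
Suppose $f:M\to N$ is an isomorphism. The points form the field of the well
founded relation $\prec$, and the level of a point is its rank. So $f$
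preserves points, threads and levels. In particular, for each
$\alpha<\lambda$ we have $f(\alpha,*)=(\alpha,x_\alpha)$ with $x_\alpha\in K$.

Since $|K|<\lambda$, there are $x\in K$ and a countably infinite
$S\subseteq\lambda$ such that $x_\alpha=x$ for all $\alpha\in S$. Choose
$\beta<\lambda$ with $S\subseteq\beta$, and let $\rho\in N$ be the thread of
length $\beta$ with constant value $x$. For $\alpha\in S$ we have
$f(\alpha,*)\mathrel R\rho$, hence $(\alpha,*)\mathrel R f^{-1}(\rho)$. So the
thread $f^{-1}(\rho)$ takes the value $*$ infinitely often, a contradiction.
\end{proof}

\begin{conclusion}\label{successor}
For each infinite cardinal $\mu$ there are non-isomorphic
$\{\prec,R\}$-models $M_\mu,N_\mu$ of cardinality $\mu^+$ such that
$M_\mu\equiv^\zeta_\kappa N_\mu$ for all $\zeta<\mu^+$ and $\kappa\le\mu$.
That is, Theorem \ref{main} holds for successor cardinals.
\end{conclusion}

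\section{Limit cardinals}

\begin{definition}
The \emph{sum} of a family of non-empty models of one relational vocabulary is
their disjoint union, expanded by a new equivalence relation whose classes are
the summands.
\end{definition}

\begin{observation}\label{sums}
\textup{1)} An isomorphism between sums maps each summand isomorphically onto
a summand.

\noindent
\textup{2)} If one summand is replaced by a $\equiv^\zeta_\kappa$-equivalent
model, then the old and the new sum are $\equiv^\zeta_\kappa$-equivalent.
\end{observation}

\begin{proof}
1) It preserves the new equivalence relation.

\noindent
2) ISO follows his winning strategy on that summand, and uses the identity on
the others.
\end{proof}

\begin{claim}
Theorem \ref{main} holds for every uncountable limit cardinal $\lambda$.
\end{claim}

\begin{proof}
Let $C$ be the set of infinite cardinals below $\lambda$. Let $P$ be the sum
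of the models $M_\mu$ $(\mu\in C)$ from \ref{successor}. For $\mu\in C$, let
$P_\mu$ be the same sum with the single summand $M_\mu$ replaced by $N_\mu$.
The only summands of cardinality $\mu^+$ in $P$ and in $P_\mu$ are $M_\mu$ and
$N_\mu$ respectively, so $P\not\cong P_\mu$ by \ref{sums}(1).

Let $N$ be the sum of the family consisting of $\aleph_0$ copies of $P_\mu$
for each $\mu\in C$. Let $M$ be the sum of the same family together with one
more summand, $P$. Both models have cardinality $\lambda$, and their
vocabulary consists of four binary relations. No summand of $N$ is isomorphic
to $P$, so $M\not\cong N$.

Given $\zeta,\kappa<\lambda$, choose $\mu\in C$ with $|\zeta|,\kappa\le\mu$.
Then $P\equiv^\zeta_\kappa P_\mu$ by \ref{successor} and \ref{sums}(2).
Replacing the summand $P$ of $M$ by $P_\mu$ gives a model isomorphic to $N$,
because $N$ already has $\aleph_0$ copies of $P_\mu$. By \ref{sums}(2) again,
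$M\equiv^\zeta_\kappa N$.
\end{proof}

\end{document}
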